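\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\bbH}{\mathbb H}
\newcommand{\calS}{\mathcal S}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
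\DeclareMathOperator{\Ker}{Ker}

\title[Continuous boundary conditions for Dirac-type operators]{Continuous local boundary conditions for Dirac-type operators: the sharp threshold for self-adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10; Secondary 35F45, 47B25, 53C27}
\keywords{Dirac operator, local boundary condition, self-adjointness, modulus of continuity, Osgood condition}

\begin{document}

\begin{abstract}
Gro\ss e, Uribe and Van Den Bosch showed that a smooth local boundary condition for a Dirac-type operator is self-adjoint exactly when it is Lagrangian at every boundary point, and raised the question of how far smoothness can be weakened. We determine all moduli of continuity $\omega$ for which this pointwise criterion holds in general. They are those with
$\int_0^1\big(r\int_0^r\omega(t)^2t^{-2}\di t\big)^{-1/2}\di r=\infty$.
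In particular, the criterion holds for log-Lipschitz boundary conditions. It fails for every H\"older exponent below one, in every dimension and on every Clifford bundle that carries a smooth self-adjoint local condition. For moduli that are $O(r^\alpha)$ with $\alpha>1/2$ the threshold is Osgood's condition, but in general Osgood's condition is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to find out how regular a local boundary condition for a Dirac operator must be if self-adjointness is to be decided point by point. Such a condition prescribes, at each boundary point, a subspace in which the spinor takes its value. Suppose that these subspaces are maximal among those on which the normal current vanishes. If they vary smoothly, then the operator is self-adjoint, whether or not the boundary condition is elliptic.

If the subspaces are merely continuous, current may escape through a null set of the boundary. We identify the moduli of continuity that rule this out.

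\subsection{Overview of previous results.}
Our starting point is \cite[Thm.~1.2]{GUV}, which characterizes the self-adjoint smooth local boundary conditions as the graphs of unitary bundle maps. The authors of \cite{GUV} expect that $C^\alpha$-regularity with $\alpha$ large enough can replace smoothness. They also point out that some regularity is needed, since a jump in the boundary condition can destroy essential self-adjointness \cite{CL}.

In mathematical physics, boundary conditions of finite regularity have been studied mainly in the elliptic (Shapiro--Lopatinski) regime. For planar domains we refer to \cite{BFSV}. In dimension three, Behrndt, Holzmann and Mas \cite{BHM} treat generalized \textsc{mit}-bag conditions with a parameter that is H\"older continuous of order greater than $1/2$ and avoids the non-elliptic values. The recent papers \cite{BKMP} and \cite{Lyko} extend the elliptic theory to non-smooth domains and to non-compact manifolds, respectively.

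Without ellipticity, self-adjointness is an instance of the identity of weak and strong solutions for symmetric systems, which goes back to Friedrichs \cite{Fr} and Lax--Phillips \cite{LP}. Rauch \cite{Rauch} allows boundary subspaces that depend on the point in a Lipschitz way. The Lipschitz case of Theorem~\ref{thm:main} below should therefore be regarded as known. We know of no earlier result below Lipschitz regularity for general Lagrangian conditions, and of no counterexample with a continuous one. A related loss of self-adjointness occurs for the Laplacian with a Robin coefficient that degenerates at a point \cite{MR,NP}.

\subsection{Setting and notation.}
We use the conventions of \cite{GUV}. Let $M$ be a smooth compact Riemannian manifold of dimension $d\ge2$, with boundary $\Sigma\ne\emptyset$ and outward unit normal $\nu$. Let $\calS\to M$ be a Clifford bundle of rank $N=2n$. Clifford multiplication is Hermitian and satisfies $c_\xi^2=|\xi|^2$, and inner products are antilinear in the second argument. In a local orthonormal tangent frame $(X_j)$ the Dirac operator is $D=-\ii\sum_jc_{X_j}\nabla_{X_j}$. Its graph norm is denoted by $\|\cdot\|_D$.

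A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Then $\omega(r)/r$ is nonincreasing. A section $T$ of a smooth bundle over $\Sigma$ is \emph{of class $C^\omega$} if $|T(s)-T(s')|\le C\omega(\dist(s,s'))$ in smooth local trivializations. Smooth functions of $C^\omega$ maps are again $C^\omega$.

\begin{definition}\label{def:BC}
A \emph{local $C^\omega$ boundary condition} is a subbundle $\Lambda\subset\calS|_\Sigma$ whose orthogonal projection $P$ is of class $C^\omega$. The associated Dirac operator $D_\Lambda$ has the domain
\[
\dom D_\Lambda=\overline{\{\psi\in W^{1,2}(\calS)\mid \psi(s)\in\Lambda_s\text{ for almost all }s\in\Sigma\}}^{\|\cdot\|_D}.
\]
We put $\Lambda^*=(c_\nu\Lambda)^\perp$ and call $\Lambda$ \emph{Lagrangian} if $\Lambda=\Lambda^*$.
\end{definition}

A non-smooth subbundle need not have smooth sections, which is why $W^{1,2}$ appears here. For smooth $\Lambda$ one obtains the operator of \cite{GUV}: approximate $\psi$ in $W^{1,2}$ by smooth spinors $\psi_k$, and subtract extensions of $(1-P)\psi_k|_\Sigma$.

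Let $E_\pm$ be the $\pm1$ eigenbundles of $c_\nu$. By \cite{Arnold}, see also \cite[\S3.1]{GUV}, $\Lambda$ is Lagrangian if and only if it is the graph of a fiberwise unitary map $F\colon E_+\to E_-$. In that case $P=\frac12\left(\begin{smallmatrix}1&F^*\\F&1\end{smallmatrix}\right)$, so $F$ and $P$ have the same regularity.

\subsection{Main results.}
To a modulus $\omega$ we associate
\[
\omega_*(r)=\Big(r\int_0^r\frac{\omega(t)^2}{t^2}\di t\Big)^{1/2}\in(0,\infty].
\]
With the convention $1/\infty=0$, the decisive condition is
\begin{equation}\label{eq:star}
\int_0^1\frac{\di r}{\omega_*(r)}=\infty .
\end{equation}
Since $\omega_*\ge\omega$, it implies \emph{Osgood's condition} and the \emph{multiplier condition}, which are, respectively,
\begin{align}
\int_0^1\frac{\di r}{\omega(r)}&=\infty,\label{eq:osgood}\\
\int_0^1\frac{\omega(t)^2}{t^2}\di t&<\infty.\label{eq:mult}
\end{align}

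Our first result extends \cite[Thm.~1.2]{GUV}.

\begin{theorem}\label{thm:main}
Let $\omega$ satisfy \eqref{eq:star}, and let $\Lambda$ be a local $C^\omega$ boundary condition. Then $(D_\Lambda)^*=D_{\Lambda^*}$, and the following are equivalent:
\begin{enumerate}[(i)]
\item $D_\Lambda$ is self-adjoint;
\item $D_\Lambda$ is symmetric and $\rank\Lambda=n$;
\item $\Lambda$ is the graph of a fiberwise unitary map $E_+\to E_-$ of class $C^\omega$.
\end{enumerate}
\end{theorem}

The second result shows that \eqref{eq:star} cannot be weakened.

\begin{theorem}\label{thm:counter}
Suppose that $\calS$ carries a smooth Lagrangian boundary condition $\Lambda_0$, and let $U\subset\Sigma$ be open and nonempty. Assume that either
\begin{enumerate}[(a)]
\item $\omega$ violates \eqref{eq:osgood}, or
\item $\omega$ violates \eqref{eq:star} and $N\ge12$.
\end{enumerate}
Then there is a Lagrangian $C^\omega$ boundary condition $\Lambda$, equal to $\Lambda_0$ outside $U$, for which $D_\Lambda$ is not self-adjoint.
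\end{theorem}

The failure is not caused by the use of $W^{1,2}$ in Definition~\ref{def:BC}. In all our examples, $\dom D_\Lambda$ contains every spinor of the maximal domain whose trace is an $L^2$-section of $\Lambda$, see Proposition~\ref{prop:L2}.

\begin{corollary}\label{cor}
Say that $\omega$ is \emph{sufficient for $\calS$} if $D_\Lambda$ is self-adjoint for every Lagrangian $C^\omega$ boundary condition $\Lambda\subset\calS|_\Sigma$.
\begin{enumerate}[(i)]
\item A modulus is sufficient for all Clifford bundles if and only if it satisfies \eqref{eq:star}.
\end{enumerate}
Now fix a bundle $\calS$ that carries a smooth Lagrangian boundary condition.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item If $N\ge12$, which is automatic for $d\ge8$, then $\omega$ is sufficient for $\calS$ if and only if it satisfies \eqref{eq:star}.
\item If $\omega(r)=O(r^\alpha)$ as $r\to0$ for some $\alpha>1/2$, then $\omega$ is sufficient for $\calS$ if and only if it satisfies Osgood's condition.
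\item For $0<\alpha\le1$, the modulus $r^\alpha$ is sufficient for $\calS$ if and only if $\alpha=1$.
\end{enumerate}
\end{corollary}

The corollary follows from the two theorems and Lemma~\ref{lem:dyadic}(iii). For (i), note that six copies of the infinite mass condition on the disc give a smooth Lagrangian condition with $N=12$.

For instance, the moduli that behave like $r\log\frac1r$ or $r\log\frac1r\log\log\frac1r$ near zero are always sufficient, whereas $r(\log\frac1r)^{1+\eps}$ is not. Example~\ref{ex:irregular} gives a modulus $\omega(r)=O(r^{1/2})$ that satisfies \eqref{eq:osgood} and \eqref{eq:mult} but not \eqref{eq:star}. So Osgood's condition is not the answer in general, and (iii) is false for $\alpha=1/2$. One case is not decided here: a fixed bundle of rank $N\le10$ together with a modulus that satisfies \eqref{eq:osgood} but not \eqref{eq:star}.

Section~\ref{sec:prelim} contains preliminaries. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sa}. As in \cite{Fr,LP}, we smooth tangentially and estimate a commutator. We regard this commutator as a flux through a frequency shell, an idea familiar from the work on Onsager's conjecture \cite{CCFS}. Below Lipschitz regularity the estimate is not uniform in the frequency, but we show that the flux tends to zero along a subsequence. Section~\ref{sec:model} reduces Theorem~\ref{thm:counter} to a problem on the real line, which is solved in Sections~\ref{sec:osgood} and~\ref{sec:high}.

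\section{Preliminaries on boundary values and moduli}\label{sec:prelim}

Throughout, $C$ is a positive constant that may change from line to line, and $\asymp$ denotes equality up to such constants.

\subsection{Boundary values}
We write $H^s=W^{s,2}(\calS|_\Sigma)$, and $(\cdot,\cdot)_\Sigma$ for the $L^2$-product and for the duality between $H^{1/2}$ and $H^{-1/2}$. Let $D_{\max}$ be $D$ on the domain $\{\psi\in L^2\mid D\psi\in L^2\}$. Let $A$ be a self-adjoint boundary operator adapted to $D$ in the sense of \cite{BB12}. It is a Dirac-type operator on $\Sigma$, so $A^2-\nabla^*\nabla$ has order at most one. Put
\[
\check H=1_{(-\infty,0)}(A)H^{1/2}\oplus1_{[0,\infty)}(A)H^{-1/2}.
\]
The inclusions $H^{1/2}\subset\check H\subset H^{-1/2}$ are continuous and dense. We need the following facts from \cite[Thms.~6.7 and 6.11]{BB12}, see also \cite{BB16}.

\begin{lemma}\label{lem:BB}\hfill
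\begin{enumerate}[(i)]
\item The trace $\psi\mapsto\psi|_\Sigma$ extends to a continuous surjection $\dom D_{\max}\to\check H$. In particular, it has a bounded right inverse $\mathcal E$.
\item A spinor $\psi\in\dom D_{\max}$ lies in $W^{1,2}$ if and only if $\psi|_\Sigma\in H^{1/2}$.
\item The form $\Gamma(u,v)=(c_\nu u,v)_\Sigma$ extends continuously to $\check H\times\check H$, and
\[
(D\psi,\varphi)-(\psi,D\varphi)=-\ii\,\Gamma(\psi|_\Sigma,\varphi|_\Sigma)\qquad\text{for all }\psi,\varphi\in\dom D_{\max}.
\]
\end{enumerate}
\end{lemma}

By continuity, $\Gamma(u,v)=(u,c_\nu v)_\Sigma$ whenever $u\in H^{1/2}$ and $v\in\check H$.

Suppose that $\omega$ satisfies \eqref{eq:mult}, and that $T$ is an endomorphism of class $C^\omega$. In a local trivialization,
\[
\iint\frac{|T(s)-T(s')|^2|u(s)|^2}{\dist(s,s')^{d}}\di s'\di s\le C\|u\|_{L^2}^2\int_0^1\frac{\omega(r)^2}{r^2}\di r .
\]
In view of the Gagliardo norm, $T$ is bounded on $H^{1/2}$, and by duality on $H^{-1/2}$. The same holds on the circle and locally on $\R$. We can therefore define a closed operator $\widetilde D_\Lambda\supset D_\Lambda$ by
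\[
\dom\widetilde D_\Lambda=\{\psi\in\dom D_{\max}\mid(1-P)\psi|_\Sigma=0\text{ in }H^{-1/2}\}.
\]

\begin{lemma}\label{lem:adjoint}
If $\omega$ satisfies \eqref{eq:mult} and $\Lambda$ is of class $C^\omega$, then $(D_\Lambda)^*=\widetilde D_{\Lambda^*}$. The domain of this operator consists of all $\varphi\in\dom D_{\max}$ with $Pc_\nu\varphi|_\Sigma=0$.
\end{lemma}

\begin{proof}
Testing with spinors supported in the interior gives $(D_\Lambda)^*\subset D_{\max}$. The traces of the $W^{1,2}$-spinors in Definition~\ref{def:BC} form the space $PH^{1/2}$. By Lemma~\ref{lem:BB}(iii), a spinor $\varphi\in\dom D_{\max}$ belongs to $\dom(D_\Lambda)^*$ if and only if $(Pw,c_\nu\varphi|_\Sigma)_\Sigma=0$ for all $w\in H^{1/2}$. This means that $Pc_\nu\varphi|_\Sigma=0$. Finally, $c_\nu Pc_\nu$ is the orthogonal projection onto $(\Lambda^*)^\perp$.
\end{proof}

\subsection{Moduli of continuity}
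For integers $j\ge0$ we put
\[
\omega_j=\omega(2^{-j}),\qquad\beta_j=2^{j/2}\omega_j,\qquad\kappa_j=\Big(\sum_{l\ge j}\beta_l^2\Big)^{1/2},\qquad m_j=2^{j/2}\kappa_j .
\]
The sequence $2^j\omega_j$ is nondecreasing. Osgood's condition says that $\sum_j(2^j\omega_j)^{-1}=\infty$.

\begin{lemma}\label{lem:dyadic}\hfill
\begin{enumerate}[(i)]
\item Condition \eqref{eq:mult} holds if and only if $\kappa_0<\infty$. In that case $m_j\le m_{j+1}\le\sqrt2\,m_j$, and $\kappa_j\le\sqrt2\,\kappa_{j+1}$.
\item Condition \eqref{eq:star} holds if and only if $\kappa_0<\infty$ and $\sum_j1/m_j=\infty$.
\item If $\omega(r)=O(r^\alpha)$ for some $\alpha>1/2$, then \eqref{eq:star} and \eqref{eq:osgood} are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[2^{-l-1},2^{-l}]$ we have $\omega_l/2\le\omega\le\omega_l$. Hence
$\kappa_j^2/4\le\int_0^{2^{-j}}\omega(t)^2t^{-2}\di t\le\kappa_j^2$. Moreover,
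\begin{equation}\label{eq:mj}
m_j^2=\sum_{i\ge0}2^{-i}\big(2^{j+i}\omega_{j+i}\big)^2 .
\end{equation}
So $m_j$ is nondecreasing, while $\kappa_j$ is decreasing. This proves (i). If $\kappa_0<\infty$, it follows that $\omega_*\asymp2^{-j}m_j$ on $[2^{-j-1},2^{-j}]$, which proves (ii).

For (iii), assume \eqref{eq:osgood} and fix an integer $k\ge1/(2\alpha-1)$. Splitting \eqref{eq:mj} at $j+i=kj$ gives
\[
m_j^2\le2(2^{kj}\omega_{kj})^2+C2^j\sum_{l>kj}2^{(1-2\alpha)l}\le C(2^{kj}\omega_{kj})^2 .
\]
By monotonicity, $k\sum_j(2^{kj}\omega_{kj})^{-1}\ge\sum_l(2^l\omega_l)^{-1}=\infty$. Thus $\sum_j1/m_j=\infty$.
\end{proof}

Next we decompose a modulus into elementary ones. If $a_l\ge0$ and $\omega_i=\sum_{l\ge j}a_l\min(1,2^{l-i})$ for all $i\ge j$, then $\beta_i=\sum_{l\ge j}2^{-|i-l|/2}\,2^{l/2}a_l$. Since $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, Young's inequality gives
\begin{equation}\label{eq:young}
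\sum_{l\ge j}2^la_l^2\le\kappa_j^2\le36\sum_{l\ge j}2^la_l^2 .
\end{equation}

\begin{lemma}\label{lem:atoms}
For each $j\ge0$ there are numbers $a_{j,l}\ge0$, $l\ge j$, such that
\[
\sum_{l\ge j}a_{j,l}\min(1,2^lr)\le\omega(r)\qquad\text{for all }r\ge0,
\]
with equality at $r=2^{-i}$ for all $i\ge j$. In particular, $\sum_la_{j,l}=\omega_j$, and \eqref{eq:young} holds with $a_l=a_{j,l}$.
\end{lemma}

\begin{proof}
Let $\sigma_l\ge0$ be the slope of the chord of $\omega$ over $[2^{-l-1},2^{-l}]$. By concavity, $\sigma_l$ is nondecreasing. Put $a_{j,j}=2^{-j}\sigma_j$, and $a_{j,l}=2^{-l}(\sigma_l-\sigma_{l-1})$ for $l>j$. On $[0,2^{-j}]$ the sum is then the piecewise linear interpolant of $\omega$ at the points $2^{-i}$, and it is constant afterwards.
\end{proof}

\begin{example}\label{ex:irregular}
Let $l_1=4$, $l_{i+1}=2^{l_i}$ and
\[
\omega(r)=\sum_{i\ge1}i^{-1}2^{-l_i/2}\min(1,2^{l_i}r).
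\]
Then $\omega(r)\le C\sqrt r$, and $\kappa_0<\infty$ by \eqref{eq:young}. For $j\ge1$ we have $\kappa_j\ge\beta_{l_j}\ge1/j$, so \eqref{eq:star} fails. On the other hand, $2^l\omega_l\le C2^{l_i/2}$ for $l\le l_{i+1}/2$. Hence $\sum_l(2^l\omega_l)^{-1}\ge C^{-1}2^{l_i/2}$ for every $i$, and Osgood's condition holds.
\end{example}

\section{Self-adjoint continuous boundary conditions}\label{sec:sa}

In this section $\omega$ satisfies \eqref{eq:mult}, and $P$ is the projection onto a local $C^\omega$ boundary condition $\Lambda$ of any rank. Norms without a subscript refer to $L^2(\calS|_\Sigma)$.

\subsection{Commutator estimates}
Let $Q_0=1_{[0,1)}(|A|)$ and $Q_k=1_{[2^{k-1},2^k)}(|A|)$ for $k\ge1$, so that $\|u\|_{H^s}^2\asymp\sum_k2^{2ks}\|Q_ku\|^2$. For $j\ge0$ put
\[
J_j=(1+4^{-j}A^2)^{-1},\qquad K_j=[J_j,P].
\]
As $j\to\infty$, the operators $J_j$ converge strongly to the identity on $\check H$, because they are functions of $A$. The commutator $K_j$ is skew-adjoint on $L^2$, and for fixed $j$ it is bounded from $H^{-1/2}$ to $H^{1/2}$.

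\begin{lemma}\label{lem:comm}
With a constant independent of $j,k,l$, we have
\begin{gather}
\|Q_kK_jQ_l\|\le C\omega_l\min(1,4^{j-k})\min(1,4^{l-j})\qquad\text{for }k\le l,\label{eq:block}\\
\|K_j\|\le C\omega_j,\qquad\text{and}\qquad\|Q_lK_j\|\le C\omega_l\quad\text{for }l\ge j.\label{eq:row}
\end{gather}
\end{lemma}

\begin{proof}
Write $\theta_k=\min(1,4^{j-k})$ and $\theta_k'=\min(1,4^{k-j})$. The spectral theorem gives
\[
\|J_jQ_k\|\le4\theta_k,\qquad\|(1-J_j)Q_k\|\le\theta'_k,\qquad\|J_j\|_{L^2\to H^1}\le C2^j .
\]
Mollifying $P$ in charts at scale $2^{-l}$, we write $P=T+R$ with $T$ smooth and
\[
\|T\|_{C^1}\le C2^l\omega_l,\qquad\|R\|_\infty\le C\omega_l .
\]
One integration by parts yields
\[
([\nabla^*\nabla,T]u,v)_\Sigma=((\nabla T)u,\nabla v)_\Sigma-(\nabla u,(\nabla T^*)v)_\Sigma .
\]
Recall that $A^2-\nabla^*\nabla$ has order at most one. Since $[J_j,T]=-4^{-j}J_j[A^2,T]J_j$, we obtain
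\begin{equation}\label{eq:smoothpart}
|([J_j,T]u,v)_\Sigma|\le C4^{-j}2^l\omega_l\big(\|J_ju\|_{H^1}\|J_jv\|+\|J_ju\|\|J_jv\|_{H^1}\big).
\end{equation}

Let $k\le l$. By \eqref{eq:smoothpart},
\[
\|Q_k[J_j,T]Q_l\|\le C4^{l-j}\omega_l\theta_k\theta_l=C\omega_l\theta_k\theta'_l .
\]
For the remainder we use $[J_j,R]=-[1-J_j,R]$, together with $\theta_l\le\theta_k$ and $\theta_k'\le\theta_l'$. This gives $\|Q_k[J_j,R]Q_l\|\le C\omega_l\min(\theta_k,\theta_l')$. One of the numbers $\theta_k,\theta_l'$ equals $1$, so \eqref{eq:block} follows.

For \eqref{eq:row}, note that $\|[J_j,R]\|\le C\omega_l$. If $l=j$, the bracket in \eqref{eq:smoothpart} is at most $C2^j\|u\|\|v\|$. If $l\ge j$ and $v=Q_lv$, it is at most $C2^l4^{j-l}\|u\|\|v\|$. In both cases the right-hand side of \eqref{eq:smoothpart} is at most $C\omega_l\|u\|\|v\|$.
\end{proof}

The next statement is the key step.

\begin{proposition}\label{prop:flux}
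If $\omega$ satisfies \eqref{eq:star}, then
\[
\liminf_{j\to\infty}|(K_ju,v)_\Sigma|=0\qquad\text{for all }u,v\in H^{-1/2}.
\]
\end{proposition}

\begin{proof}
The sequences
\[
x_k=2^{-k/2}(\|Q_ku\|+\|Q_kv\|),\qquad y_j=\sum_k2^{-|k-j|/2}x_k
\]
are square summable, and $x_j\le y_j$. Put $S_j=\sum_{l\ge j}\beta_ly_l$. By \eqref{eq:block} and the skew-adjointness of $K_j$,
\[
|(K_ju,v)_\Sigma|\le C\Big(\sum_k2^{k/2}\min(1,4^{j-k})x_k\Big)\Big(\sum_l\beta_l\min(1,4^{l-j})x_l\Big).
\]
The first sum is at most $2^{j/2}y_j$. For $l<j$ we have $\beta_l\le2^{(j-l)/2}\beta_j$, so the second sum is at most $\beta_jy_j+S_j\le2S_j$. Hence
\begin{equation}\label{eq:flux}
|(K_ju,v)_\Sigma|\le C2^{j/2}y_jS_j .
\end{equation}

We claim that
\begin{equation}\label{eq:hardy}
\sum_j\big(\beta_jS_j/\kappa_j^2\big)^2\le9\sum_jy_j^2 .
\end{equation}
The intervals $I_l=(\kappa_{l+1}^2,\kappa_l^2]$ have length $\beta_l^2$ and partition $(0,\kappa_0^2]$. Let $h=y_l/\beta_l$ on $I_l$. Then $\int h^2=\sum_ly_l^2$, and for $t\in I_j$,
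\[
\frac{S_j}{\kappa_j^2}=\frac{\beta_jy_j+S_{j+1}}{\kappa_j^2}\le h(t)+\frac1t\int_0^th .
\]
By Hardy's inequality, the right-hand side has $L^2$-norm at most $3\|h\|_{L^2}$. This proves \eqref{eq:hardy}.

Now let $w_j=2^{-j/2}\beta_j/\kappa_j^2$. From \eqref{eq:flux}, \eqref{eq:hardy} and the Cauchy--Schwarz inequality we get
\[
\sum_jw_j|(K_ju,v)_\Sigma|\le C\sum_jy_j^2<\infty .
\]
It remains to show that $\sum_jw_j=\infty$. We have $\kappa_i-\kappa_{i+1}\le\beta_i$, so Lemma~\ref{lem:dyadic}(i) gives $\kappa_{i+1}^{-1}-\kappa_i^{-1}\le\sqrt2\,\beta_i/\kappa_i^2$. Therefore
\[
\sum_j\frac1{m_j}\le\sum_j2^{-j/2}\Big(\frac1{\kappa_0}+\sqrt2\sum_{i<j}\frac{\beta_i}{\kappa_i^2}\Big)\le\frac C{\kappa_0}+C\sum_iw_i .
\]
The left-hand side is infinite by Lemma~\ref{lem:dyadic}(ii).
\end{proof}

\subsection{The adjoint and the domain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi\in\dom\widetilde D_\Lambda$ and $\varphi\in\dom(D_\Lambda)^*$ have the traces $u$ and $v$. Then $Pu=u$, and $Pc_\nu v=0$ by Lemma~\ref{lem:adjoint}. Since $J_ju\in H^{1/2}$,
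\[
\Gamma(J_ju,v)=(J_jPu,c_\nu v)_\Sigma=(K_ju,c_\nu v)_\Sigma+(J_ju,Pc_\nu v)_\Sigma=(K_ju,c_\nu v)_\Sigma .
\]
The left-hand side converges to $\Gamma(u,v)$. By Proposition~\ref{prop:flux}, the right-hand side tends to zero along a subsequence. Thus $\Gamma(u,v)=0$. This shows that $\widetilde D_\Lambda\subset(D_\Lambda)^{**}=D_\Lambda$, and hence $\widetilde D_\Lambda=D_\Lambda$. Applying this to $\Lambda^*$ gives $(D_\Lambda)^*=\widetilde D_{\Lambda^*}=D_{\Lambda^*}$.

If $D_\Lambda$ is symmetric, then $\Gamma(Pw,Pw')=0$ for all smooth $w,w'$. So $Pc_\nu P=0$, that is, $\Lambda\subset\Lambda^*$. Since $\rank\Lambda^*=N-\rank\Lambda$, (ii) implies that $\Lambda$ is Lagrangian, which is (iii). The formula for the adjoint shows that (iii) implies (i). If (i) holds, then $D_\Lambda=D_{\Lambda^*}$ is symmetric. Hence $\Lambda\subset\Lambda^*\subset\Lambda^{**}=\Lambda$, and (ii) follows.
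\end{proof}

The proof does not rely on the smooth case. It also supplies the density of regular spinors in $\dom(D_\Lambda)^*$ that is used in \cite[Lem.~2.3]{GUV}.

The following proposition needs only \eqref{eq:mult}. All the counterexamples below are of class $C^\omega$ for a modulus that satisfies this condition.

\begin{proposition}\label{prop:L2}
If the trace of $\psi\in\dom D_{\max}$ is an $L^2$-section of $\Lambda$, then $\psi\in\dom D_\Lambda$.
\end{proposition}

\begin{proof}
Let $u=\psi|_\Sigma$. By \eqref{eq:row},
\[
\|K_ju\|_{H^{1/2}}^2\le C2^j\|K_ju\|^2+C\sum_{l\ge j}2^l\|Q_lK_ju\|^2\le C\kappa_j^2\|u\|^2\longrightarrow0 .
\]
Hence $u_j=PJ_ju=J_ju-K_ju$ lies in $PH^{1/2}$ and converges to $u$ in $\check H$. By Lemma~\ref{lem:BB}, the spinors $\psi+\mathcal E(u_j-u)$ lie in $W^{1,2}$, satisfy the boundary condition, and converge to $\psi$ in the graph norm.
\end{proof}

\section{Boundary conditions depending on one variable}\label{sec:model}

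Let $\bbH$ be the upper half-plane. Let $\calO$ be the space of holomorphic functions on $\bbH$ that are square integrable on bounded subsets. For $f\in\calO$ put $f_\eps=f(\cdot+\ii\eps)$. Then $f_\eps\to f$ in $L^2$ on bounded subsets of $\bbH$ as $\eps\downarrow0$. By Stokes' formula,
\[
\int_\R f_\eps\Phi=2\ii\int_\bbH f_\eps\,\bar\partial\Phi
\]
for every $\Phi\in W^{1,2}(\bbH)$ with bounded support. Hence $f_\eps|_\R$ converges in $H^{-1/2}_{\rm loc}(\R)$.

A \emph{pair} is a function $\mathbf u=(f,\bar g)$ with $f,g\in\calO^n$. We write $\mathbf u_\eps=(f_\eps,\overline{g_\eps})|_\R$, and call the limit $\mathbf u_0$ its \emph{boundary value}. On $\C^n\oplus\C^n$ we use the Hermitian form
\[
\frakb\big((p,q),(\tilde p,\tilde q)\big)=\ii\langle q,\tilde p\rangle-\ii\langle p,\tilde q\rangle .
\]

\begin{proposition}\label{prop:transplant}
Let $\omega$ satisfy \eqref{eq:mult}. Let $\ell\colon\R\to\C^{n\times2n}$ be of class $C^\omega$, and suppose that each $\ell(x)$ has rank $n$ and that $\frakb$ vanishes on its kernel. Assume that there are pairs $\mathbf u,\tilde{\mathbf u}$ with $\ell\mathbf u_0=\ell\tilde{\mathbf u}_0=0$ and
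\begin{equation}\label{eq:leak}
\lim_{\eps\downarrow0}\int_\R\rho\,\frakb(\mathbf u_\eps,\tilde{\mathbf u}_\eps)\di x\ne0
\end{equation}
for all $\rho\in C_c^\infty(\R)$ with $\rho\ge0$ and $\rho(0)>0$. Then the conclusion of Theorem~\ref{thm:counter} holds for $\omega$, for every bundle of rank $2n$, and for every $\Lambda_0$ and $U$.
\end{proposition}

\begin{proof}
\textbf{Step 1 -- the boundary condition.}
Fix $s_0\in U$ and a smooth hypersurface of $\Sigma$ through $s_0$, which is a point if $d=2$. Let $x$ be the signed distance to it, and let $(x,y)$ be Fermi coordinates near $s_0$. Then $|dx|=1$. The endomorphism $c_\nu c_{dx}$ is skew-Hermitian, squares to $-1$ and anticommutes with $c_\nu$. So its $\pm\ii$ eigenbundles $G_\pm$ are orthogonal and are interchanged by $c_\nu$.

Choose a smooth local orthonormal frame $e_1,\dots,e_n$ of $G_+$, and put $e_a'=\ii c_\nu e_a\in G_-$. Identify $(p,q)$ with $\sum_a(p_ae_a+q_ae_a')$. Since $c_\nu e_a=-\ii e_a'$ and $c_\nu e_a'=\ii e_a$, the form $\langle c_\nu\cdot,\cdot\rangle$ becomes $\frakb$. Thus $\Ker\ell(x)$ defines a Lagrangian $C^\omega$ subbundle $\Lambda_1$ near $s_0$.

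Let $F_0$ and $F_1$ be the unitary maps whose graphs are $\Lambda_0$ and $\Lambda_1$. Near $s_0$, the spectrum of $F_0^{-1}F_1$ stays away from a fixed point of the unit circle. A branch of the logarithm then gives $F_1=F_0e^{\ii H}$, with $H$ Hermitian and of class $C^\omega$. Let $\eta$ be a real smooth cut-off function with small support in $U$, equal to $1$ on a neighborhood $U'$ of $s_0$. The graph $\Lambda$ of $F_0e^{\ii\eta H}$ is Lagrangian and of class $C^\omega$. It equals $\Lambda_1$ on $U'$ and $\Lambda_0$ outside $U$.

\smallskip
\textbf{Step 2 -- spinors in the maximal domain.}
Let $t$ be the distance to $\Sigma$. Extend $x$, $y$ and the frames along normal geodesics, and put $z=x+\ii t$. On $\Sigma$ we have $dt=-\nu$, and so
\[
c_{dz}=c_\nu(c_\nu c_{dx}-\ii),\qquad c_{d\bar z}=c_\nu(c_\nu c_{dx}+\ii).
\]
Consequently $c_{dz}e_a=O(t)$ and $c_{d\bar z}e_a'=O(t)$.

Let $\chi$ be a smooth function on $M$, supported in a thin collar over a compact subset of $U'$, with $\chi(s_0)\neq0$. To a pair $\mathbf u=(f,\bar g)$ we associate the spinor
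\[
\psi=\chi\sum_a\big(f_a(z)e_a+\overline{g_a(z)}\,e_a'\big).
\]
In the interior of $M$,
\[
|\psi|+|D\psi|\le C\big(|f|+|g|+t|f'|+t|g'|\big).
\]
Cauchy's estimate gives $t^2|f'(z)|^2\le Ct^{-2}\int_{|w-z|<t/2}|f|^2$. Integrating, we obtain
\[
\|\psi\|_D\le C\big(\|f\|_{L^2(\Omega)}+\|g\|_{L^2(\Omega)}\big)
\]
for a fixed bounded set $\Omega\subset\bbH$. So $\psi\in\dom D_{\max}$. Moreover, $\psi$ is the limit in the graph norm of the smooth spinors $\psi_\eps$ built from $f_\eps$ and $g_\eps$.

\smallskip
\textbf{Step 3 -- the boundary form.}
In our frame, $\psi_\eps|_\Sigma=\chi\mathbf u_\eps(x)$, and $1-P=\ell^*(\ell\ell^*)^{-1}\ell$ on $U'$. The map $h\mapsto\chi h(x)$ is continuous from $H^{-1/2}_{\rm loc}(\R)$ to $H^{-1/2}$. Indeed, it is dual to integration against $\bar\chi$ in $y$, which is bounded on $L^2$ and on $H^1$, and hence on $H^{1/2}$. Since $\ell\mathbf u_\eps\to0$ in $H^{-1/2}_{\rm loc}(\R)$, we conclude that $(1-P)\psi|_\Sigma=0$.

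By Lemma~\ref{lem:adjoint}, $\psi\in\dom(D_\Lambda)^*$. The same holds for the spinor $\tilde\psi$ associated with $\tilde{\mathbf u}$. Let $\rho(x)$ be the integral of $|\chi|^2$ over the level set of $x$ in $\Sigma$. By the continuity of $\Gamma$,
\[
\Gamma(\psi|_\Sigma,\tilde\psi|_\Sigma)=\lim_{\eps\downarrow0}\int_\R\rho\,\frakb(\mathbf u_\eps,\tilde{\mathbf u}_\eps)\di x\ne0 .
\]
Thus $(D_\Lambda)^*$ is not symmetric, and $D_\Lambda$ is not self-adjoint.
\end{proof}

\section{In the absence of Osgood's condition}\label{sec:osgood}

In this section we let the boundary condition pass through a zigzag-type condition along the hypersurface $x=0$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a)]
The modulus $\min(\omega(r),r^{3/4})$ still violates \eqref{eq:osgood}, so we may assume that $\omega$ satisfies \eqref{eq:mult}. The real function
\[
b(x)=\sgn(x)\,\omega(|x|)
\]
is of class $C^\omega$. We take $\ell(x)(p,q)=q-b(x)p$. The form $\frakb$ vanishes on its kernel.

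Let $h(y)=-\frac12\log\big(|y|\,\omega(|y|)\big)$. Since $\omega$ is nondecreasing and $\omega(r)/r$ is nonincreasing,
\begin{equation}\label{eq:hlip}
|h(y)-h(y')|\le\big|\log|y/y'|\big| .
\end{equation}
On $\bbH$ define
\[
f(z)=\exp\Big(\frac1{\pi\ii}\int_\R\Big(\frac1{y-z}-\frac y{1+y^2}\Big)h(y)\di y\Big),\qquad g(z)=\frac1{zf(z)} .
\]
Then $\log|f|$ is the Poisson integral of $h$.

The Poisson integral of $y\mapsto\big|\log|y/z|\big|$, evaluated at $z$, is at most $2\log2$. To see this, rescale to $|z|=1$ and use $\big|\log|y|\big|\le2\log|y+\ii|-\log|y|$. Together with \eqref{eq:hlip}, this gives
\[
|f(z)|^2\asymp\frac1{|z|\,\omega(|z|)},\qquad|g(z)|^2\asymp\frac{\omega(|z|)}{|z|}.
\]
In polar coordinates we see that $g\in\calO$, and that $f\in\calO$ precisely because $\int_0^1\di r/\omega(r)<\infty$.

Away from zero, $h$ is locally Lipschitz. So $f$ and $g$ extend continuously to $\overline\bbH\setminus\{0\}$, with $|f|=e^h$ on the real axis. For real $x\ne0$,
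\[
\overline{g(x)}=\frac{f(x)}{x|f(x)|^2}=b(x)f(x).
\]
Let $\mathbf u=(f\mathbf e,\bar g\mathbf e)$ for a unit vector $\mathbf e\in\C^n$. Then $\ell\mathbf u_0$ belongs to $H^{-1/2}_{\rm loc}(\R)$ and is supported at the origin. No nonzero combination of the Dirac measure and its derivatives lies in $H^{-1/2}(\R)$. Hence $\ell\mathbf u_0=0$.

Finally,
\[
\frakb(\mathbf u_\eps,\mathbf u_\eps)=2\operatorname{Im}(f_\eps g_\eps)=\frac{-2\eps}{x^2+\eps^2}.
\]
For $\tilde{\mathbf u}=\mathbf u$, the limit in \eqref{eq:leak} is therefore $-2\pi\rho(0)$, and Proposition~\ref{prop:transplant} applies.
\end{proof}

\begin{example}
For $\omega(r)=r^\alpha$ with $1/2<\alpha<1$, the functions $f$ and $g$ are constant multiples of $z^{-(1+\alpha)/2}$ and $z^{-(1-\alpha)/2}$. If instead $\omega(r)=r\log^2r$ near zero, we obtain a single counterexample that belongs to $C^\alpha$ for all $\alpha<1$ and to $W^{1,p}$ for all $p<\infty$.
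\end{example}

\begin{remark}
The proof gives $\Gamma(\psi|_\Sigma,\psi|_\Sigma)=-2\pi\int_{\Sigma\cap\{x=0\}}|\chi|^2$. If $d\ge3$, varying $\chi$ produces an infinite-dimensional subspace of $\dom(D_\Lambda)^*$ on which $\Gamma$ is definite. So one of the deficiency indices of $D_\Lambda$ is infinite.
\end{remark}

\section{Sharpness for arbitrary moduli}\label{sec:high}

We now prove Theorem~\ref{thm:counter}(b). The boundary condition will degenerate on a Cantor set of positive logarithmic capacity and oscillate rapidly in its gaps. Zero sets of positive capacity are a classical obstruction to cyclicity in the Dirichlet space \cite{BS}, and they play a similar role here. We write $\T=\R/\mathbb Z$ and identify distributions on $\T$ with periodic distributions on $\R$.

\begin{proposition}\label{prop:cantor}
Let $\omega$ satisfy \eqref{eq:mult} but not \eqref{eq:star}. Then there are real functions $b_1,b_2\in C^\omega(\T)$, a probability measure $\mu\in H^{-1/2}(\T)$ with $0\in\operatorname{supp}\mu$, and $v_1,v_2\in H^{-1/2}(\T)$ such that
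\[
b_1\mu=b_2\mu=0,\qquad b_1v_1+b_2v_2=1 .
\]
\end{proposition}

\subsection{A lacunary series}
We need a lower bound for a local Dirichlet integral. Such integrals are studied in \cite{RS}.

\begin{lemma}\label{lem:lacunary}
Let $c_k\ge0$ with $\sum_{k\ge0}2^kc_k^2<\infty$, and let $W(x)=\sum_kc_k\cos(2\pi2^kx)$. Then, for every $x\in[0,1]$,
\[
\int_0^1\frac{|W(x)-W(y)|^2}{|x-y|^2}\di y\ge\frac13\sum_k2^kc_k^2 .
\]
\end{lemma}

\begin{proof}
The function $W$ is even about $0$ and about $1$. Reflecting $y$ into $[0,1]$ does not increase $|x-y|$. So the integral is at least half of the corresponding integral over $|y-x|\le1/2$. Put $\zeta=e^{2\pi\ii x}$ and $\eta=e^{2\pi\ii y}$. Then $|\eta-\zeta|\ge4|x-y|$ on this range. Hence the integral is at least $8\int_\T|G|^2\di y$, where
\[
G(y)=\frac{W(y)-W(x)}{\eta-\zeta}.
\]

The $k$-th term of the series for $G$ has $L^1$-norm at most $C(k+1)c_k$, so the Fourier coefficients of $G$ can be computed term by term. We have
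\[
\frac{\eta^m-\zeta^m}{\eta-\zeta}=\sum_{i=0}^{m-1}\eta^i\zeta^{m-1-i},
\]
while $(\eta^{-m}-\zeta^{-m})/(\eta-\zeta)$ contains only negative powers of $\eta$. Let $T_k=\sum_{k'\ge k}c_{k'}\zeta^{2^{k'}}$. The coefficient of $\eta^i$ in $G$ has absolute value $|T_0|/2$ for $i=0$, and $|T_k|/2$ for $2^{k-1}\le i<2^k$. By Bessel's inequality, $8\int_\T|G|^2\ge\sum_k2^k|T_k|^2$. Finally, $c_k=|T_k-T_{k+1}|$ implies $\sum_k2^kc_k^2\le3\sum_k2^k|T_k|^2$.
\end{proof}

\subsection{The construction on the circle}

\begin{proof}[Proof of Proposition~\ref{prop:cantor}]
By Lemma~\ref{lem:dyadic}, $\kappa_0<\infty$ and $\sum_j1/m_j<\infty$.

\smallskip
\textbf{Step 1 -- the measure.}
By Lemma~\ref{lem:dyadic}(i), the integer $\lfloor\log_2m_j\rfloor$ increases by $0$ or $1$ at each step. Let $\mathcal J$ be the set of $j\ge1$ with $\lfloor\log_2m_j\rfloor>\lfloor\log_2m_{j-1}\rfloor$. Then
\[
L_j:=2^{\#(\mathcal J\cap[1,j])}\asymp m_j .
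\]
Let $\mu$ be the distribution on $\T$ of $\sum_{j\in\mathcal J}\delta_j2^{-j}$, where the digits $\delta_j\in\{0,1\}$ are independent and uniform. Let $Z$ be its support, regarded as a closed periodic subset of $\R$. Then $0\in Z$.

Modulo $1$, the set $Z$ is covered by $L_j$ closed dyadic intervals of length $2^{-j}$, one for each choice of the digits up to place $j$. Since $2^{-j}L_j\le C2^{-j/2}\kappa_0$, it is a null set. An arc of length $2^{-j}$ has $\mu$-measure at most $3/L_j$. Therefore
\[
\sum_{k\ne0}\frac{|\hat\mu(k)|^2}{|k|}=2\iint\log\frac1{|e^{2\pi\ii x}-e^{2\pi\ii y}|}\di\mu(x)\di\mu(y)\le C\sum_j\frac1{L_j}<\infty ,
\]
and $\mu\in H^{-1/2}(\T)$.

\smallskip
\textbf{Step 2 -- the coefficients.}
Let $\mathcal W$ be the family of maximal closed dyadic intervals $I\subset[0,1]$ with $\dist(I,Z)\ge44|I|$. They have disjoint interiors and cover $[0,1]\setminus Z$. By maximality, $\dist(I,Z)\le89|I|$. Hence at most $CL_j$ of them have length $2^{-j}$.

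Put $b_1(x)=\omega(\dist(x,Z))$. With the numbers from Lemma~\ref{lem:atoms}, put
\[
b_2(x)=\sum_{l\ge j}a_{j,l}\big(\cos(2\pi2^lx)-1\big)\qquad\text{for }x\in I\in\mathcal W,\ |I|=2^{-j}.
\]
Let $b_2=0$ on $Z$, and extend $b_2$ periodically. On such an interval $I$,
\begin{equation}\label{eq:b2}
|b_2|\le2\omega_j\le2b_1,\qquad|b_2(x)-b_2(y)|\le2\pi\,\omega(|x-y|),
\end{equation}
and $b_2$ vanishes at the endpoints of $I$. If $x$ and $y$ do not lie in a common interval, we compare each of the two values with a zero of $b_2$ between $x$ and $y$. This gives $|b_2(x)-b_2(y)|\le4\pi\omega(|x-y|)$. Thus $\mathbf b=(b_1,b_2)$ is of class $C^\omega$.

For smooth $\phi$, the function $b_i\phi$ is continuous and lies in $H^{1/2}(\T)$. Passing to Fej\'er means shows that its pairing with $\mu$ is $\int b_i\phi\di\mu$, which is zero. So $b_1\mu=b_2\mu=0$.

\smallskip
\textbf{Step 3 -- a Hardy inequality.}
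For $x\in I\in\mathcal W$ with $|I|=2^{-j}$, let
\[
V(x)=\int_I\frac{\dist(\mathbf b(x),\C\mathbf b(y))^2}{|x-y|^2}\di y .
\]
For smooth $\phi$ we have
\[
|\phi(x)|\dist(\mathbf b(x),\C\mathbf b(y))\le|\phi(x)\mathbf b(x)-\phi(y)\mathbf b(y)| .
\]
Integrating, and using the Gagliardo norm, we obtain
\begin{equation}\label{eq:hardyV}
\int_0^1V|\phi|^2\di x\le C\|\phi\,\mathbf b\|_{H^{1/2}(\T)}^2 .
\end{equation}

We now bound $V$ from below. Let $x,y\in I$. Concavity gives $|\omega(r)-\omega(r')|\le\omega(r')|r-r'|/r'$, and hence
\[
\Big|\frac{b_1(x)}{b_1(y)}-1\Big|\le\frac{2^j|x-y|}{44}.
\]
By \eqref{eq:b2}, $|\mathbf b(y)|\le3b_1(y)$. Therefore
\begin{align*}
3\dist(\mathbf b(x),\C\mathbf b(y))&=\frac{3\,|b_2(x)b_1(y)-b_1(x)b_2(y)|}{|\mathbf b(y)|}
\ge\Big|b_2(x)-\frac{b_1(x)}{b_1(y)}\,b_2(y)\Big|\\
&\ge|b_2(x)-b_2(y)|-\frac{2^j\omega_j}{22}\,|x-y| .
\end{align*}
Take norms in $L^2(I,|x-y|^{-2}\di y)$. By Lemma~\ref{lem:lacunary}, rescaled to $I$, and by \eqref{eq:young}, the first term has norm at least
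\[
\Big(\frac13\sum_{l\ge j}2^la_{j,l}^2\Big)^{1/2}\ge\frac{\kappa_j}{\sqrt{108}}\ge\frac{\kappa_j}{11}.
\]
The second term has norm $\beta_j/22\le\kappa_j/22$. Thus $V\ge(\kappa_j/66)^2$ on $I$. Since $Z$ is a null set,
\begin{equation}\label{eq:Vint}
\int_0^1\frac{\di x}{V}\le C\sum_j\frac{2^{-j}L_j}{\kappa_j^2}=C\sum_j\frac{L_j}{m_j^2}\le C\sum_j\frac1{m_j}<\infty .
\end{equation}

\smallskip
\textbf{Step 4 -- duality.}
By \eqref{eq:hardyV}, \eqref{eq:Vint} and the Cauchy--Schwarz inequality,
\[
\Big|\int_\T\phi\Big|\le C\|\phi\,\mathbf b\|_{H^{1/2}(\T)}\qquad\text{for all }\phi\in C^\infty(\T).
\]
By the Hahn--Banach theorem, the functional $\phi\,\mathbf b\mapsto\int_\T\phi$ extends to a bounded functional on $H^{1/2}(\T)^2$. It is represented by some $(v_1,v_2)\in H^{-1/2}(\T)^2$, and then $b_1v_1+b_2v_2=1$.
\end{proof}

\subsection{The boundary condition}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(b)]
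We first reduce to the case where \eqref{eq:mult} holds. If it fails, then $\sum_l2^la_{0,l}^2=\infty$ by \eqref{eq:young}. Divide the nonnegative integers into consecutive finite blocks $\mathcal B_1,\mathcal B_2,\dots$, on each of which this sum is at least $1$. Choose $0\le a_l'\le a_{0,l}$ with $\sum_{l\in\mathcal B_i}2^l(a_l')^2=i^{-2}$. Then
\[
\omega'(r)=\sum_la_l'\min(1,2^lr)
\]
is a modulus with $\omega'\le\omega$, and it satisfies \eqref{eq:mult} by \eqref{eq:young}. Since $\omega'(2^{-l})\ge a_l'$ and $\mathcal B_{j+1}\subset[j,\infty)$, its tails satisfy $\kappa_j'\ge1/(j+1)$. So $\omega'$ violates \eqref{eq:star}, and we replace $\omega$ by $\omega'$.

Take $b_i$, $\mu$ and $v_i$ from Proposition~\ref{prop:cantor}, and put
\[
B=\begin{pmatrix}0&b_1&b_2\\b_1&0&0\\b_2&0&0\end{pmatrix},\qquad
\mathbf w=\begin{pmatrix}\mu\\0\\0\end{pmatrix},\qquad
\mathbf v=\begin{pmatrix}0\\v_1\\v_2\end{pmatrix},\qquad
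\mathbf e=\begin{pmatrix}1\\0\\0\end{pmatrix}.
\]
Then $B$ is Hermitian, $B\mathbf w=0$ and $B\mathbf v=\mathbf e$.

Since $n\ge6$, we can write $p=(p^1,p^2,p^3)\in\C^3\oplus\C^3\oplus\C^{n-6}$, and likewise for $q$. Define
\[
\ell(x)(p,q)=\big(q^1-B(x)(p^1+q^2),\ p^2+q^1,\ q^3\big).
\]
This matrix has rank $n$. On its kernel,
\[
\frakb\big((p,q),(\tilde p,\tilde q)\big)=\ii\langle B(p^1+q^2),\tilde p^1+\tilde q^2\rangle-\ii\langle p^1+q^2,B(\tilde p^1+\tilde q^2)\rangle=0 .
\]

For $v\in H^{-1/2}(\T)$ put
\[
v^+(z)=\sum_{k\ge0}\hat v(k)e^{2\pi\ii kz},\qquad v^-(z)=\sum_{k<0}\hat v(k)e^{2\pi\ii k\bar z}.
\]
By Parseval's identity, $v^+$ and $\overline{v^-}$ belong to $\calO$. The boundary values of $v^+$ and $v^-$ add up to $v$. Hence
\[
\mathbf u=\big((\mathbf w^+,0,0),\,(0,\mathbf w^-,0)\big),\qquad
\tilde{\mathbf u}=\big((\mathbf v^+,-\mathbf e,0),\,(\mathbf e,\mathbf v^-,0)\big)
\]
are pairs. They satisfy
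\[
\ell\mathbf u_0=(-B\mathbf w,0,0)=0,\qquad\ell\tilde{\mathbf u}_0=(\mathbf e-B\mathbf v,0,0)=0 .
\]
Moreover,
\[
\frakb(\mathbf u_\eps,\tilde{\mathbf u}_\eps)=-\ii\,(\mu^++\mu^-)(x+\ii\eps).
\]
So the limit in \eqref{eq:leak} equals $-\ii\int_\R\rho\di\mu$. It is nonzero because $0\in\operatorname{supp}\mu$, and Proposition~\ref{prop:transplant} completes the proof.
\end{proof}

\begin{thebibliography}{BKMP26}

\bibitem[Arn00]{Arnold}
V.~I. Arnold.
\newblock The complex Lagrangian Grassmannian.
\newblock {\em Funct. Anal. Appl.}, 34(3):208--210, 2000.

\bibitem[BB12]{BB12}
Ch. B\"ar and W.~Ballmann.
\newblock Boundary value problems for elliptic differential operators of first order.
\newblock In {\em Surveys in Differential Geometry XVII}, pages 1--78. International Press, 2012.

\bibitem[BB16]{BB16}
Ch. B\"ar and W.~Ballmann.
\newblock Guide to elliptic boundary value problems for Dirac-type operators.
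\newblock In {\em Arbeitstagung Bonn 2013}, volume 319 of {\em Progr. Math.}, pages 43--80. Birkh\"auser, 2016.

\bibitem[BFSV17]{BFSV}
R.~D. Benguria, S.~Fournais, E.~Stockmeyer, and H.~Van Den Bosch.
\newblock Self-adjointness of two-dimensional Dirac operators on domains.
\newblock {\em Ann. Henri Poincar\'e}, 18(4):1371--1383, 2017.

\bibitem[BHM20]{BHM}
J.~Behrndt, M.~Holzmann, and A.~Mas.
\newblock Self-adjoint Dirac operators on domains in $\R^3$.
\newblock {\em Ann. Henri Poincar\'e}, 21:2681--2735, 2020.

\bibitem[BKMP26]{BKMP}
B.~Benhellal, N.~K\"orner, D.~Machado, and K.~Pankrashkin.
\newblock MIT bag model and infinite mass limit in non-smooth domains.
\newblock Preprint, arXiv:2609.08791, 2026.

\bibitem[BS84]{BS}
L.~Brown and A.~L. Shields.
\newblock Cyclic vectors in the Dirichlet space.
\newblock {\em Trans. Amer. Math. Soc.}, 285:269--303, 1984.

\bibitem[CCFS08]{CCFS}
A.~Cheskidov, P.~Constantin, S.~Friedlander, and R.~Shvydkoy.
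\newblock Energy conservation and Onsager's conjecture for the Euler equations.
\newblock {\em Nonlinearity}, 21:1233--1252, 2008.

\bibitem[CL20]{CL}
B.~Cassano and V.~Lotoreichik.
\newblock Self-adjoint extensions of the two-valley Dirac operator with discontinuous infinite mass boundary conditions.
\newblock {\em Oper. Matrices}, 14(3):667--678, 2020.

\bibitem[Fri58]{Fr}
K.~O. Friedrichs.
\newblock Symmetric positive linear differential equations.
\newblock {\em Comm. Pure Appl. Math.}, 11:333--418, 1958.

\bibitem[GUV24]{GUV}
N.~Gro\ss e, A.~Uribe, and H.~Van Den Bosch.
\newblock Local boundary conditions for Dirac-type operators.
\newblock arXiv:2412.17396, 2024.

\bibitem[LP60]{LP}
P.~D. Lax and R.~S. Phillips.
\newblock Local boundary conditions for dissipative symmetric linear differential operators.
\newblock {\em Comm. Pure Appl. Math.}, 13:427--455, 1960.

\bibitem[Lyk26]{Lyko}
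M.~Lyko.
\newblock Uniformly elliptic boundary value problems.
\newblock Preprint, arXiv:2602.22748, 2026.

\bibitem[MR09]{MR}
M.~Marletta and G.~Rozenblum.
\newblock A Laplace operator with boundary conditions singular at one point.
\newblock {\em J. Phys. A}, 42:125204, 2009.

\bibitem[NP17]{NP}
S.~A. Nazarov and N.~Popoff.
\newblock Self-adjoint and skew-symmetric extensions of the Laplacian with singular Robin boundary condition.
\newblock arXiv:1711.09654, 2017.

\bibitem[Rau85]{Rauch}
J.~Rauch.
\newblock Symmetric positive systems with boundary characteristic of constant multiplicity.
\newblock {\em Trans. Amer. Math. Soc.}, 291:167--187, 1985.

\bibitem[RS91]{RS}
S.~Richter and C.~Sundberg.
\newblock A formula for the local Dirichlet integral.
\newblock {\em Michigan Math. J.}, 38:355--379, 1991.

\end{thebibliography}
\end{document}
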